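\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Vol}{\mathsf{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Running Time of Partial Rejection Sampling for\\
Gibbs Point Processes Using a Branching Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the running time theorem of
\citet{MK19} for partial rejection sampling of Gibbs point processes on
$[0,1]^d$ with interaction range $2r$ and low intensity. Every non-empty
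configuration that the algorithm draws is placed in a subcritical branching
process, and one union bound controls the clusters of that process. In
expectation, this gives $O(\log(1/r))$ iterations, $O(r^{-d})$ sequential time
and $O(\log(1/r))$ distributed time.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Perfect sampling, Partial
rejection sampling, Gibbs point process, Branching process, Distributed
algorithm}

\section{Introduction}

Gibbs point processes describe random systems of interacting particles.
Familiar examples are the hard-core process, the Strauss process and the
penetrable spheres mixture model. At low intensity they can be sampled exactly,
for instance by dominated coupling from the past \citep{KM00} or by the clan of
ancestors method \citep{FFG02}. A third approach is the \emph{partial rejection
sampling} (PRS) of \citet{GJL19}, which repairs a proposal by redrawing only a
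part of it. \citet{GJ21} applied PRS to hard disks. \citet{MK19} applied it to
all repulsive pair interactions of finite range $2r$, by dividing $[0,1]^d$
into cells. Their main theorem states that, at low intensity, the expected
number of iterations is $O(\log(1/r))$, the expected running time is
$O(r^{-d}\log(1/r))$, and a distributed implementation takes expected time
$O(\log(1/r))$.

Their proof rests on a contraction lemma of \citet{GJL19}. To obtain that
lemma, one identifies the law of the current state given the past resampling
sets, compares it with the product law through the Lov\'asz local lemma, and
sums over the paths along which the next resampling set can grow. The analysis
of \citet{GJ21} also starts from the conditional law of the state, and then
applies a stochastic domination theorem. In this paper we prove the theorem of
\citet{MK19} without any information about that law. The argument has three
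steps.
\begin{itemize}
\item A cell is redrawn only when a non-empty neighbouring cell is redrawn too.
We therefore let each non-empty configuration carry one replacement for each
neighbouring cell. The replacements form a branching process that does not
depend on the decisions of the algorithm.
\item By a union bound, the largest spatial cluster of this process has
expected size $O(\log(1/r))$.
\item The algorithm acts on each cluster separately, and its work there is
linear in the size of the cluster. All three assertions follow, the second with
$O(r^{-d})$ in place of $O(r^{-d}\log(1/r))$.
\end{itemize}

Several of the ideas are borrowed. Fixing the randomness in advance is the
device of \citet{W96} and \citet{MT10}, and our union bound is in the spirit of
the witness trees of the latter. Domination by a branching process is central
to \citet{FFG02}. \citet{J21} compares the occupied part of a resampled set
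with its boundary when analysing PRS for independent sets. Splitting a problem
into components of logarithmic size goes back to \citet{B91}, and \citet{MV26}
treat such components in parallel in a PRS method for graph colourings. Linear
bounds on the total work already appear in \citet{GJL19} and \citet{GJ21}. Our
contribution is to index the randomness by the cause of each redraw, which
reduces the whole theorem to one count. No result of these papers is used in
the proof.

Sections~\ref{sec:notation} and~\ref{sec:spp} fix the notation and the model,
and Section~\ref{sec:prs} recalls the algorithm. The branching construction is
given in Section~\ref{sec:branch}. In Section~\ref{sec:rt} we state and prove
the theorem and compare the proof with the original one.
Section~\ref{sec:con} concludes.

\section{Notation}
\label{sec:notation}

We write $S=[0,1]^d$, $\Vol$ for Lebesgue measure, and $\mathsf{v}_d$ for the
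volume of the unit ball. For $C,D\subseteq S$, $\mathsf{Dist}(C,D)$ is the
infimum of the distances between their points. Distances may be Euclidean or
periodic. The indicator of an event $E$ is $\mathbb{I}(E)$. Throughout,
$0<2r\le 1$, and the constants in $O(\cdot)$ do not depend on $r$.

\section{Spatial Point Processes}
\label{sec:spp}

\noindent\textbf{Reference process:} Let $\rho$ be the law of a homogeneous
Poisson point process on $S$, possibly with independent marks, of intensity
$\kappa=\kappa_0/(\mathsf{v}_d r^d)$.

\medskip
\noindent\textbf{Gibbs point process:} Let $f$ be a symmetric function of two
(marked) points, with values in $[0,\infty]$, that vanishes at distances $2r$
and above. The target law $\mu$ is given by
\begin{equation}
\label{eq:gibbs}
\frac{\mathrm{d}\mu}{\mathrm{d}\rho}(\mx)
=\frac1Z\exp\Big(-\sum_{\{x,y\}\subseteq\mx}f(x,y)\Big).
\end{equation}

\noindent\textbf{Cells:} Partition $S$ into non-empty measurable cells
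$C_1,\dots,C_n$, which we identify with their indices. Distinct cells $i,j$ are
\emph{neighbours} if $\mathsf{Dist}(C_i,C_j)<2r$. A \emph{pair} always means a
pair of neighbours, and connectedness of a set of cells refers to this
relation. Define $\mu_i$ as in \eqref{eq:gibbs}, with $\rho$ restricted to
$C_i$. Its normalizing constant is at most $1$, so
\begin{equation}
\label{eq:empty}
\mu_i(\{\varnothing\})\ge \exp(-\kappa\Vol(C_i)).
\end{equation}

\section{Partial Rejection Sampling}
\label{sec:prs}

The state of the algorithm consists of a configuration $\mX_{C_i}$ for each
cell and a number $U_{i,j}\in(0,1)$ for each pair. Cell $i$ is \emph{occupied}
if $\mX_{C_i}\ne\varnothing$, and the pair $\{i,j\}$ is \emph{bad} if
\[
U_{i,j}>\exp\Big(-\sum_{x\in\mX_{C_i},\,y\in\mX_{C_j}}f(x,y)\Big).
\]
Algorithm~\ref{alg:prs} is the sampler of \citet{MK19}. We call an execution of
its outer loop an \emph{iteration}, and one of its inner loop a \emph{round}.

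\medskip
\begin{algorithm}[H]
\caption{PRS for Gibbs point processes}
\label{alg:prs}
\DontPrintSemicolon
Draw all $\mX_{C_i}\sim\mu_i$ and all $U_{i,j}\sim\mathsf{Unif}(0,1)$
independently\;
\While{some pair is bad}{
  Let $\Res$ be the set of bad pairs, and flag their cells\;
  \Repeat{no new cell is flagged}{
    Test simultaneously all pairs outside $\Res$ that contain a newly flagged
    cell\;
    Add the pairs that pass to $\Res$, and flag their cells\;
  }
  Redraw $\mX_{C_i}$ for flagged $i$ and $U_{i,j}$ for $\{i,j\}\in\Res$, and
  clear the flags\;
}
Output $\bigcup_i\mX_{C_i}$\;
\end{algorithm}
\medskip

In the general version \citep[Algorithm~1]{MK19}, a pair can pass only at its
first test in an iteration. It passes if the configurations of its flagged
cells can be completed so as to make it bad or, in the geometric form of the
rule, if a flagged cell of the pair has a point at distance less than $2r$ from
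the other cell. In the cubic-grid version \citep[Algorithm~2]{MK19}, a pair
passes if one of its cells is flagged and occupied. Our proof covers all these
rules, since it uses only two immediate properties.
\begin{itemize}
\item[(P1)] Both cells of a bad pair are occupied. A pair passes a test only if
one of its cells is occupied and already flagged.
\item[(P2)] The outcome of a test depends only on the configurations of the two
cells and on the rounds, if any, in which they were flagged.
\end{itemize}
That the output has law $\mu$ is the correctness theorem of \citet{GJL19}, as
applied by \citet{MK19}. It is not part of the running time theorem, and we do
not use it.

\section{A Branching Construction}
\label{sec:branch}

A \emph{walk} is a finite sequence $w=(i_1,\dots,i_k)$ of cells, $k\ge1$, in
which consecutive cells are neighbours; repetitions are allowed. Its \emph{end}
is $i_k$. Appending a neighbour $j$ of $i_k$ gives a \emph{child} $wj$ of $w$,
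whose \emph{parent} is $w$. Independently for every walk $w$, let $\mX_w$ have
law $\mu_i$, where $i$ is the end of $w$. Call $w$ \emph{live} if
$\mX_u\ne\varnothing$ for all its prefixes $u=(i_1,\dots,i_l)$, $1\le l\le k$.

We run Algorithm~\ref{alg:prs} on these variables. Each cell \emph{holds} a
walk $w$ that ends in it, and its configuration is $\mX_w$. Initially, cell $i$
holds $(i)$. By (P1),
\begin{equation}
\label{eq:donor}
\text{every flagged cell has a flagged and occupied neighbour,}
\end{equation}
namely the other cell of a pair through which it was first flagged. When a cell
$j$ is to be redrawn, call the least such neighbour its \emph{donor}. Cell $j$
discards its walk and receives $wj$, where $w$ is the walk that the donor held
at the start of the iteration. Each pair reads its uniform variables from an
independent sequence of its own.

\begin{lemma}
\label{lem:run}
This construction has the law of Algorithm~\ref{alg:prs}. A discarded walk is
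never held again, and every occupied cell holds a live walk.
\end{lemma}

\begin{proof}
A one-cell walk is received only at the start. A walk $wj$ is received only in
an iteration that discards $w$, because donors are flagged. By induction on
length, no walk is received twice. Thus every redraw reads an unread variable,
selected on the basis of those already read. Given the past, the redraws are
therefore independent and have the required laws. The last assertion follows by
induction on time: a donor is occupied, so its walk $w$ is live, and then $wj$
is live whenever $\mX_{wj}\neq\varnothing$.
\end{proof}

Call a cell \emph{active} if some live walk ends in it. By
Lemma~\ref{lem:run}, an inactive cell is never occupied. A \emph{cluster} is a
connected component of the set of active cells. Let $W_A$ be the set of live
walks that end in the cluster $A$, so that $|A|\le|W_A|$, and put
\[
M=\sum_A|W_A|,\qquad L=\max_A|W_A|,
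\]
with $L=0$ if there are no clusters.

\begin{lemma}
\label{lem:count}
Fix $a\ge1$ and $\varepsilon>0$ with $\theta:=12a\varepsilon<1$. Suppose that
every cell has at most $a$ neighbours and that
$\pp(\mX_w\ne\varnothing)\le\varepsilon$ for every walk $w$. Then $\ee[M]\le n$
and $\ee[L]=O(1+\log n)$.
\end{lemma}

\begin{proof}
There are at most $na^{k-1}$ walks with $k$ terms, and each is live with
probability at most $\varepsilon^k$. Hence
$\ee[M]\le n\varepsilon/(1-a\varepsilon)\le n$. In particular, $M$ is almost
surely finite.

Call a finite non-empty set $W$ of walks \emph{admissible} if it is closed
under taking parents and the ends of its walks form a connected set. Every
$W_A$ is admissible, because the parent of a live walk is live and ends in a
neighbouring cell. We claim that
\begin{equation}
\label{eq:count}
\text{there are at most } n(12a)^{m-1}\text{ admissible sets of size } m.
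\end{equation}
This is clear for $m=1$. For $m\ge2$, join two walks of $W$ when their ends are
neighbours. The ends form a connected set of at least two cells, so this graph
is connected. Its parent--child edges form a forest, which we extend to a
spanning tree. Traverse the tree depth first from any vertex, and record:
\begin{itemize}
\item the end of the first walk ($n$ choices);
\item which of the $2(m-1)$ moves reach a new walk (at most $4^{m-1}$ choices);
\item for each of these $m-1$ moves, the end of the new walk, and whether that
walk is a child of the walk just left, its parent, or neither (at most $3a$
choices per move).
\end{itemize}
The record gives the shape of the tree, the end of every vertex, and the parent
of every vertex that has one. A walk is the sequence of the ends of its
ancestors followed by its own end, so the record determines $W$. This proves
\eqref{eq:count}.

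Any $m$ given walks are all live with probability at most $\varepsilon^m$.
Therefore
\begin{equation}
\label{eq:tail}
\pp(L\ge t)\le\sum_{m\ge t}n(12a)^{m-1}\varepsilon^m
\le\frac{n\theta^t}{1-\theta},\qquad t=1,2,\dots,
\end{equation}
and $\ee[L]\le\sum_{t\ge1}\min\{1,n\theta^t/(1-\theta)\}=O(1+\log n)$.
\end{proof}

\section{Running Time Analysis}
\label{sec:rt}

We use the cost model of \citet{MK19}. Drawing the configuration of one cell,
drawing one uniform variable and examining one pair each take $O(1)$ time. In a
distributed implementation every cell has its own processor, and a message
between processors takes $O(1)$ time. The following is their Theorem~1, with an
explicit $\bar\kappa$ and without the logarithmic factor in (ii).

\begin{theorem}
\label{thm:main}
Let $a\ge1$ and $b>0$ be constants. Assume that, for every $r$, each cell has
at most $a$ neighbours and volume at most $br^d$. If
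$\kappa_0\le\bar\kappa:=\mathsf{v}_d/(12ab)$, then Algorithm~\ref{alg:prs}
\begin{itemize}
\item[(i)] makes $O(\log(1/r))$ iterations in expectation,
\item[(ii)] takes expected time $O(r^{-d})$ on one processor, and
\item[(iii)] has a distributed implementation that takes expected time
$O(\log(1/r))$.
\end{itemize}
\end{theorem}

\begin{proof}
Cover $S$ by $\lceil\sqrt d/r\rceil^d$ cubes of diameter at most $r$. The cells
that meet one cube are mutual neighbours, so there are at most $a+1$ of them.
Hence $n=O(r^{-d})$. Since $\kappa\Vol(C_i)\le1/(12a)$, inequality
\eqref{eq:empty} lets us apply Lemma~\ref{lem:count} with
$\varepsilon=1-\exp(-1/(12a))<1/(12a)$. Thus
\begin{equation}
\label{eq:means}
\ee[M]=O(r^{-d}),\qquad \ee[L]=O(\log(1/r)).
\end{equation}
The rest of the proof is deterministic.

We first show that clusters do not interact. Let $A$ be a cluster, and let
$\{i,j\}$ be a pair with $i\in A$ and $j\notin A$. Then $j$ is inactive, so it
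is never occupied and never a donor. By (P1), the pair is never bad, and it can
pass a test only when $i$ is already flagged. Hence it never causes $i$ to be
flagged. By (P2) and induction on iterations and rounds, the cells and pairs
within $A$ evolve exactly as they would if all other cells were deleted. We
call this smaller run the \emph{run on $A$}; once it stops, nothing within $A$
changes.

\smallskip
(i) Each iteration of the run on $A$ redraws an occupied cell, and so discards
a walk of $W_A$. By Lemma~\ref{lem:run}, this run stops within $|W_A|$
iterations. Every bad pair lies within a cluster, so the whole algorithm stops
within $L$ iterations. Now use \eqref{eq:means}.

\smallskip
(ii) Drawing the initial state and listing the bad pairs takes time $O(n)$.
Consider an iteration that flags $k$ occupied cells, and hence discards $k$
live walks. By \eqref{eq:donor}, it flags at most $ak$ cells in all. Only the
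pairs that meet these cells are tested or redrawn, and only they can be bad
afterwards. So the iteration, including the update of the list of bad pairs,
takes time $O(k)$. The total time is $O(n+M)$, and \eqref{eq:means} gives (ii).
For the same reason, one processor can perform the run on $A$ in time
$O(|W_A|)$.

\smallskip
(iii) We draw the configurations first, and then perform the runs on all
clusters in parallel. There are three stages, made of synchronous steps of
$O(1)$ time.

\emph{Drawing.} Processor $i$ keeps a queue of requests, initially containing
$(i)$, and serves one request per step. To serve $w$, it draws and stores
$\mX_w$; if $\mX_w\ne\varnothing$, it sends the request $wj$ to every neighbour
$j$. A walk is represented by links to its parent and children. This stage
draws exactly the one-cell walks and the children of live walks, which include
all the walks that the run can use. The cells of a cluster $A$ get requests
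only from within $A$, at most $|A|+a|W_A|$ of them including the initial ones,
and at least one is served per step until none remain. So no request is issued
after $(a+1)L$ steps. An inactive cell gets at most $1+aL$ requests in all.
Hence the stage takes $O(1+L)$ steps.

\emph{Choosing leaders.} Every active cell starts with its own index as a
label, and repeatedly takes the least label among itself and its active
neighbours. The labels stop changing within $L$ steps. Each cluster then has
exactly one cell that has kept its own label, its \emph{leader}.

\emph{Resampling.} The leader of $A$ performs the run on $A$. It draws the
uniform variables itself, obtains the stored configurations from the processors
in $A$, and tells each of them its final walk. This takes $O(|W_A|)$ steps, and
different leaders use disjoint sets of processors. Inactive cells output
$\varnothing$. The resulting configuration is exactly the output of
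Algorithm~\ref{alg:prs}.

To detect the end of a stage, the processors pause after every
$1+\lceil\log_2n\rceil$ steps. Using a fixed binary tree, they check in
$O(1+\log n)$ steps whether any request is pending, any label has just changed,
or any leader is still working. The total time is $O(1+L+\log n)$, and
\eqref{eq:means} gives (iii).
\end{proof}

\begin{remark}
The draws need not take bounded time. Suppose that drawing $\mX_w$ takes time
$\tau_w\ge1$, that the vectors $(\mX_w,\tau_w)$ are independent, and that the
$\tau_w$ have a uniformly bounded exponential moment. An example is the
geometric number of trials in rejection sampling within a cell. Part (ii) is
unaffected, because the decision to draw $\mX_w$ is independent of $\tau_w$.
For (iii), let $\tau(W)$ be the total time for the walks of an admissible set
$W$, their children, and the one-cell walks at their ends. Put
$\delta=\sup_{r,w}\ee[\mathrm{e}^{s\tau_w}]-1$, which tends to $0$ as
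$s\downarrow0$. If $|W|=m$, then
\[
\ee\big[\mathrm{e}^{s\tau(W)}\,\mathbb{I}(\text{all walks of }W\text{ are live})\big]
\le(\varepsilon+\delta)^m(1+\delta)^{am}.
\]
For small $s$, these bounds sum to $O(n)$ by \eqref{eq:count}. By Jensen's
inequality, $\max_A\tau(W_A)$ and $\max_i\tau_{(i)}$ both have mean
$O(1+\log n)$. The drawing stage takes at most a constant multiple of their
sum.
\end{remark}

\subsection{Comparison with the existing proof}

Lemmas~\ref{lem:run} and~\ref{lem:count} replace the contraction lemma of
\citet{GJL19}, together with the conditional law and the local lemma behind it.
On the planar grid, where $a=8$ and $b=4$, the simpler argument loses nothing
in the constant. We obtain $\bar\kappa=\pi/384\approx0.0082$, while the
estimates in the proof of \citet{MK19} give about $0.0069$.

The proofs also differ in part (iii). \citet{MK19} bound by a constant the
expected size of the search that starts from one bad pair, and infer that an
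iteration takes constant expected parallel time. However, an iteration has to
wait for the slowest search, whose expected duration is not bounded. For
example, take the hard-core process with $d=1$ and cells of length $2r$, and
fix $\ell\ge3$. With a positive probability that does not depend on $r$, a
given block of $\ell+2$ cells initially consists of $\ell$ occupied cells
between two empty ones, with only the first two occupied cells forming a bad
pair. As $r\to0$, such a block is present with probability tending to one, and
the first iteration then needs at least $\ell-2$ rounds. In our implementation
the clusters do not wait for one another between iterations, and
\eqref{eq:tail} controls the slowest cluster directly.

\section{Conclusion}
\label{sec:con}

We derived all three running time bounds of \citet{MK19} from the sizes of the
clusters of one branching process. Apart from the locality of the algorithm,
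the proof uses only that a fresh cell is rarely occupied and that an empty cell
never causes a redraw. Our value of $\bar\kappa$ remains far below the value
$0.25$ suggested by their simulations of planar Strauss processes, and we leave
this gap open.

\end{document}
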